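\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}

\title{Abelian Cayley Presentations and Walks Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Arnad\'ottir and Guo proved that the $\SL(2,q)$ graph of Pantangi and Sin,
which admits perfect state transfer, has no abelian Cayley presentation when
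$q\ge5$. Their proof depends on the classification of finite simple groups.
We give an elementary proof by counting walks modulo the characteristic $p$
of $\FF_q$.

If $A$ is the adjacency matrix of an abelian Cayley graph, then $(A+I)^p$,
reduced modulo $p$, has no more non-zero entries than $A+I$. For the
$\SL(2,q)$ graph, two counts of $2\times2$ matrices show that this power is
non-zero exactly where $A+I$ is zero, and for $q\ge5$ these positions are the
majority.

An appendix applies the same idea to the $\GL(2,q)$ and $\GU(2,q)$ graphs,
which settles a problem of \'Arnad\'ottir and Guo.
\end{abstract}

\maketitle

\section{Introduction}

A graph built from a non-abelian group may turn out to be a Cayley graph of an
abelian group as well. Sabidussi's theorem \cite{Sab} says that this happens
exactly when some abelian group of automorphisms acts regularly on the
vertices. One way to rule it out is therefore to bound the automorphism group
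and search among its subgroups. This paper treats an example where it is much
easier to count walks.

The example comes from quantum walks. A graph with adjacency matrix $A$ has
\textsl{perfect state transfer} between distinct vertices $u$ and $v$ if the
$(v,u)$-entry of $\exp(i\tau A)$ has modulus one for some time $\tau$. For
each odd prime power $q$, Pantangi and Sin \cite{PS} found Cayley graphs of
$\SL(2,q)$, $\GL(2,q)$ and $\GU(2,q)$ with this property. \'Arnad\'ottir and
Guo \cite{AG} showed that many published constructions of perfect state
transfer over non-abelian groups yield only abelian Cayley graphs. In
contrast, they proved that the $\SL(2,q)$ graphs with $q\ge5$ have no abelian
Cayley presentation \cite[Theorem~6.10]{AG}.

Theirs is the only earlier proof that we know of. It identifies twin vertices
to obtain a graph on $\PSL(2,q)$, and bounds the automorphism group of that
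graph by Praeger's inclusion theorem for primitive groups \cite{Pra}, which
relies on the classification of finite simple groups. Dickson's list of the
subgroups of $\PSL(2,q)$ and the order of its outer automorphism group then
leave $q\in\{5,7,9\}$, and these values need further arguments.

We prove the same theorem (Theorem~\ref{thm:main}) for all $q\ge5$ at once,
without using automorphisms or quoting any theorem on finite groups. Put a
loop at every vertex of a $k$-regular graph, fix a starting vertex and a prime
$p$, and count the walks of length $p$ to each vertex. In an abelian Cayley
graph, at most $k+1$ of the counts are prime to $p$
(Lemma~\ref{lem:test}). In the $\SL(2,q)$ graph, with $p$ the prime dividing
$q$, the count is prime to $p$ at every non-neighbour of the starting vertex,
and there are too many of these.

Both halves of the argument have classical antecedents. The first is the use
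of the $p$-th power map in a commutative group algebra, as in Schur's
multiplier theorems \cite{Sch}; see \cite[Theorem~23.9]{Wie}. The second is an
explicit instance of a theorem of Tsushima \cite{Tsu} on the sum of the
$p$-elements of a group (Remark~\ref{rem:tsushima}). We prove what we need
directly, and our contribution is the observation that the two facts together
decide the question. Trace counts and modular methods in $\SL(2,q)$ were also
used recently by Bamberg and Mattheus \cite{BM} for a different non-existence
problem.

Sections~\ref{sec:prelim} and~\ref{sec:sl} contain the whole proof, and
Section~\ref{sec:concl} closes with an open problem.
Appendix~\ref{app:glgu}, on which nothing else depends, uses character tables
to treat the $\GL$ and $\GU$ graphs (Theorem~\ref{thm:glgu}), answering
\cite[Problem~6.12]{AG}.

\section{Group algebra preliminaries}\label{sec:prelim}

All groups are finite. If $S$ is an inverse-closed set of non-identity
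elements of a group $G$, then $\Cay(G,S)$ has vertex set $G$, and the
neighbours of $g$ are the elements $sg$ with $s\in S$. A graph is a
\textsl{Cayley graph of $G$} if it is isomorphic to some $\Cay(G,S)$.

Fix a prime $p$. For $D\subseteq G$, we write $\wh D$ for the sum of the
elements of $D$ in the group algebra $\FF_pG$. The \textsl{support} of an
element of $\FF_pG$ is the set of group elements that appear in it with
non-zero coefficient. Let $A$ be the adjacency matrix of $\Cay(G,S)$ and put
$T=S\cup\{1\}$. The $(h,g)$-entry of $(A+I)^n$ counts the sequences
$t_1,\dots,t_n$ in $T$ with $h=t_n\cdots t_1g$, so modulo $p$ it is the
coefficient of $hg^{-1}$ in $\wh T^{\,n}$. Hence the number of entries prime
to $p$ in any column of $(A+I)^n$ is the size of the support of
$\wh T^{\,n}$.

The next lemma is the standard observation behind the multiplier theorems
mentioned above, stated for graphs.

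\begin{lem}\label{lem:test}
Let $X$ be a $k$-regular graph with adjacency matrix $A$, and let $p$ be a
prime. If $X$ is a Cayley graph of an abelian group, then each column of
$(A+I)^p$ has at most $k+1$ entries prime to $p$.
\end{lem}

\begin{proof}
The conclusion is unaffected by relabelling the vertices, so let
$X=\Cay(H,S)$ with $H$ abelian, and put $T=S\cup\{1\}$. The ring $\FF_pH$ is
commutative of characteristic $p$. Thus $\wh T^{\,p}=\sum_{t\in T}t^p$, whose
support has size at most $|T|=k+1$.
\end{proof}

\section{The special linear group examples}\label{sec:sl}

Let $q$ be a power of an odd prime $p$, and let $G=\SL(2,q)$, a group of order
$q^3-q$. The graph of \cite[Theorem~4.16]{PS} is $X_q=\Cay(G,S)$, where $S$
consists of the unique involution $-I$ and all elements of order $p$ or $2p$.
Thus $T=S\cup\{I\}$ is the set of solutions of $g^p=\pm I$. Since
$g^p\mp I=(g\mp I)^p$, these are the matrices with a repeated eigenvalue
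$\pm1$, and so
\[
  T=\{g\in G:\tr g=\pm2\}.
\]
Both $G$ and $T$ are preserved by any change of basis of $\FF_q^2$.

By a \textsl{line} we mean one of the $q+1$ one-dimensional subspaces of
$\FF_q^2$. For a line $\ell$, define
\[
  K_\ell=\{t\in T:t\ell=\ell\},\qquad M_\ell=\{g\in G:g\ell\ne\ell\}.
\]
In a basis whose first vector spans $\ell$, the set $K_\ell$ consists of the
$2q$ matrices
$\pm\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ with
$x\in\FF_q$. The matrices $\pm I$ fix all $q+1$ lines, and every other element
of $T$ fixes exactly one. Since $q+1\equiv1\pmod p$, this gives
\begin{equation}\label{eq:T}
  |T|=(q+1)(2q-2)+2=2q^2
  \qquad\text{and}\qquad
  \wh T=\sum_\ell\wh K_\ell\quad\text{in }\FF_pG.
\end{equation}
We can now find all powers of $\wh T$ from two counts.

\begin{lem}\label{lem:counts}
For every line $\ell$, we have $\wh T\,\wh K_\ell=4\wh M_\ell$ and
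$\wh T\,\wh M_\ell=2\wh M_\ell$ in $\FF_pG$.
\end{lem}

\begin{proof}
Let $g\in G$. Its coefficient in $\wh T\,\wh K_\ell$ is the number of
$k\in K_\ell$ with $\tr(gk^{-1})=\pm2$. In a basis whose first vector spans
$\ell$, write
\[
  g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
  k=\pm\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\text{so that}\qquad
  \tr(gk^{-1})=\pm(a+d-cx).
\]
If $g\in M_\ell$, then $c\ne0$, so exactly two values of $x$ work, each with
either sign, and the number is $4$. If $g\notin M_\ell$, then $c=0$ and the
number is $0$ or $2q$, which is zero modulo $p$. This proves the first
identity.

The coefficient of $g$ in $\wh T\,\wh M_\ell$ is the number of $t\in T$ with
$t^{-1}g\in M_\ell$, that is, with $t\ell\ne g\ell$. If $g\notin M_\ell$, this
number is $|T|-|K_\ell|=2q^2-2q\equiv0\pmod p$. If $g\in M_\ell$, take a basis
whose vectors span $\ell$ and $g\ell$, in that order. The elements $t\in T$
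with $t\ell=g\ell$ are then the $2(q-1)$ matrices
\[
  \begin{pmatrix}0&-y^{-1}\\y&\pm2\end{pmatrix},
  \qquad y\in\FF_q\setminus\{0\},
\]
so the number is $2q^2-2(q-1)\equiv2\pmod p$. This proves the second identity.
\end{proof}

\begin{thm}[{\'Arnad\'ottir and Guo \cite[Theorem~6.10]{AG}}]\label{thm:main}
If $q\ge5$ is an odd prime power, then no abelian group has $X_q$ as a Cayley
graph.
\end{thm}

\begin{proof}
By \eqref{eq:T} and Lemma~\ref{lem:counts},
\begin{equation}\label{eq:power}
  \wh T^{\,p}=\wh T^{\,p-1}\sum_\ell\wh K_\ell
  =4\,\wh T^{\,p-2}\sum_\ell\wh M_\ell
  =2^p\sum_\ell\wh M_\ell .
\end{equation}
So the coefficient of $g$ in $\wh T^{\,p}$ is $2^p$ times the number of lines
that $g$ moves. An element of $T$ moves $0$ or $q$ lines. An element outside
$T$ has two distinct eigenvalues, of which both or neither lie in $\FF_q$, so
it moves $q-1$ or $q+1$ lines. Therefore the support of $\wh T^{\,p}$ is
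exactly $G\setminus T$.

If $X_q$ were a Cayley graph of an abelian group, then Lemma~\ref{lem:test}
would give $|G|-|T|\le|T|$. This says that $q^3-q\le4q^2$, or $q(q-4)\le1$,
which is false for $q\ge5$.
\end{proof}

\begin{rem}
Only the last sentence of the proof uses $q\ge5$, and the hypothesis is sharp.
As noted in \cite[Section~6.3]{AG}, the graph $X_3$ is a Cayley graph of the
cyclic group $\langle c\rangle$ of order $24$, with connection set
$\{c^j:3\nmid j\}\cup\{c^{12}\}$. This provides a check on
\eqref{eq:power}. In the cyclic presentation, $\sum_{t\in T}t^3$ is twice the
sum of the six elements of $\langle c^3\rangle\setminus\{1,c^{12}\}$. In
$\SL(2,3)$, the right side of \eqref{eq:power} is twice the sum of the six
matrices of trace zero.
\end{rem}

\begin{rem}\label{rem:tsushima}
Tsushima \cite{Tsu} showed that, in characteristic $p$, the square of the sum
of the $p$-elements of a finite group is the sum of its block idempotents of
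defect zero. For $\SL(2,q)$ there is one such idempotent. It belongs to the
Steinberg character and equals $\sum_\ell\wh M_\ell$. This explains the form
of \eqref{eq:power}, although our proof makes no use of it.
\end{rem}

\section{Conclusions and open problems}\label{sec:concl}

The obstruction to an abelian presentation of $X_q$ is visible in one column
of one power of $A+I$. Lemma~\ref{lem:test} is cheap to apply, so it is worth
trying on a new graph with perfect state transfer before computing any
automorphisms. On the other hand, it does not describe the automorphism group,
whereas the argument in \cite{AG} finds, along the way, the socle of the
automorphism group of the twin quotient. Nor does it distinguish between
non-abelian presentations.

\begin{prob}
For odd $q\ge5$, which groups of order $q^3-q$ have $X_q$ as a Cayley graph?
\end{prob}

\appendix

\section{The general linear and unitary families}\label{app:glgu}

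Let $q$ be a power of an odd prime $p$. Let $G=\GL(2,q)$ and $\eps=1$, or
$G=\GU(2,q)$ and $\eps=-1$. The group $C=\det G$ is cyclic of order $q-\eps$,
the centre of $G$ is $Z=\{xI:x\in C\}$, and $|G|=(q-\eps)(q^3-q)$.

We use the following facts from the class lists and character tables in
\cite[Sections~3.1 and~3.2]{PS}. There are four types of conjugacy class,
shown below with the values of the Steinberg character $\St$.
\begin{center}
\begin{tabular}{@{}clcc@{}}
\toprule
type & elements & class size & $\St$\\
\midrule
1 & scalar & $1$ & $q$\\
2 & non-scalar, with a repeated eigenvalue & $q^2-1$ & $0$\\
3 & distinct eigenvalues in $C$ & $q(q+\eps)$ & $\eps$\\
4 & distinct eigenvalues outside $C$ & $q(q-\eps)$ & $-\eps$\\
\bottomrule
\end{tabular}
\end{center}
Fix a unipotent element $u\ne I$. The elements $zu$ with $z\in Z$ represent
the classes of type~2, once each. Every non-square in $C$ is the determinant
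of exactly $(q+\eps)/2$ classes of type~4, and hence of $(q^3-q)/2$ elements
of type~4. As $\lambda$ runs over the linear characters of $C$, the characters
$\St_\lambda=(\lambda\circ\det)\St$ are distinct and irreducible. Every other
irreducible character $\chi$ has $\chi(u)=\pm1$ and
$\chi(1)\equiv\chi(u)\pmod q$.

The graph of \cite[Theorems~4.8 and~4.15]{PS} is $\Cay(G,S)$, where $S$
consists of the elements with eigenvalues $1$ and $-1$, all elements of
type~2, and the elements of type~4 whose determinant is $1$ or a non-square in
$C$. For $\GL(2,3)$ this is the complement of a perfect matching, which is a
circulant. We show that there is no other exception. The cases $\GU(2,3)$,
$\GL(2,5)$ and $\GU(2,5)$ were verified by computer in
\cite[Proposition~6.11]{AG}.

\begin{thm}\label{thm:glgu}
If $G\ne\GL(2,3)$, then no abelian group has $\Cay(G,S)$ as a Cayley graph.
\end{thm}

\begin{proof}
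Let $w(g)$ be the number of walks of length $q$ from $I$ to $g$, with no loops
added. Suppose that the graph is isomorphic to $\Cay(H,D)$ with $H$ abelian.
In $\FF_pH$ we have $\wh D^{\,q}=\sum_{h\in D}h^q$. The homomorphism
$h\mapsto h^q$ is trivial on the Sylow $p$-subgroup of $H$, which has order
$q$, so its image has at most $|G|/q$ elements. As in
Section~\ref{sec:prelim}, it follows that $w(g)$ is prime to $p$ for at most
$|G|/q$ vertices $g$.

We claim that $w(g)$ is prime to $p$ whenever $g$ has distinct eigenvalues and
$d=\det g$ is not $\pm1$. For an irreducible character $\chi$, put
$\theta_\chi=\chi(1)^{-1}\sum_{s\in S}\chi(s)$. This is an integer, because
$S$ is closed under conjugation and under taking powers prime to $|G|$.
Expanding the sum of $S$ in the central idempotents of $\mathbb CG$ gives
\[
  |G|\,w(g)=\sum_\chi\chi(1)\,\theta_\chi^{\,q}\,\overline{\chi(g)}.
\]
Let $\eta_\chi=\eps$ if $Z\le\ker\chi$, and $\eta_\chi=0$ otherwise. The
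regular character of $G/Z$ vanishes at $gZ$, so we may replace
$\theta_\chi^{\,q}$ by $\theta_\chi^{\,q}-\eta_\chi$ in this sum.

We read congruences in the ring of algebraic integers. Suppose that $\chi$ is
not one of the $\St_\lambda$. Since $q$ divides the sizes of the classes of
types~3 and~4,
\[
  \chi(1)\,\theta_\chi\equiv(q^2-1)\sum_{z\in Z}\chi(zu)
  \equiv\eta_\chi\,\chi(u)\equiv\eta_\chi\,\chi(1)\pmod q .
\]
Here the sum over $Z$ is $(q-\eps)\chi(u)$ if $Z\le\ker\chi$, and zero
otherwise. As $\chi(1)$ is prime to $p$, we get
$\theta_\chi\equiv\eta_\chi\pmod q$, and so
$\theta_\chi^{\,q}\equiv\eta_\chi^{\,q}=\eta_\chi\pmod{q^2}$. For
$\chi=\St_\lambda$ we have $\chi(1)=q$ and
$\theta_\chi^{\,q}\equiv\theta_\chi\pmod p$. Hence
\begin{equation}\label{eq:w}
  |G|\,w(g)\equiv q\St(g)\,(\alpha-\beta)\pmod{pq},
\end{equation}
where
\[
  \alpha=\sum_\lambda\theta_{\St_\lambda}\overline{\lambda(d)}
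  =\frac{q-\eps}{q}\sum_{\substack{s\in S\\ \det s=d}}\St(s),
  \qquad
  \beta=\sum_\lambda\eta_{\St_\lambda}\overline{\lambda(d)}
  =\eps\sum_{\lambda^2=1}\lambda(d).
\]
Recall that $d\ne\pm1$. If $d$ is a square in $C$, then $\alpha=0$ and
$\beta=2\eps$. If it is not, then $\alpha=-\eps(q-\eps)(q^2-1)/2$ and
$\beta=0$. In both cases $\alpha-\beta$ is prime to $p$. Since $\St(g)=\pm1$
and $q$ divides $|G|$, the claim follows from \eqref{eq:w}.

As $G\ne\GL(2,3)$, we have $|C|\ge4$, so at least half of the elements of $G$
have determinant different from $\pm1$. For $\GU(2,3)$ their determinants are
non-squares, so they all have distinct eigenvalues, and the claim applies to
more than $|G|/3$ vertices. For $q\ge5$ we discard the elements of types~1
and~2, which number $(q-\eps)q^2<|G|/4$, and the claim still applies to more
than $|G|/4>|G|/q$ vertices. Either way, this contradicts the first paragraph.
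\end{proof}

\end{document}
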